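\documentclass[11pt, a4paper]{article}
\usepackage{times}
\usepackage{a4wide}
\usepackage[british]{babel}
\usepackage{enumerate}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{notat}[thm]{Notation}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Fbar}{\overline{\FF}}
\newcommand{\rhobar}{\overline{\rho}}
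\newcommand{\Rt}{\widetilde{R}}
\newcommand{\GQ}{\Gal(\Qbar/\QQ)}
\newcommand{\diam}[1]{{\langle #1 \rangle}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4 \end{smallmatrix}\right)}

\begin{document}

\title{Unramifiedness in Weight One without Doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given that the Galois representation into a residually irreducible
local factor of the Hecke algebra of weight one Katz cusp forms in characteristic~$p$
is unramified at~$p$, with Frobenius trace~$T_p$. It consists in reading off the
coefficient of~$q$ in one matrix identity.
\end{abstract}

\section{Introduction}

Let $p$ be a prime, $N$ a positive integer prime to~$p$, and
$g=\sum_{n\ge 1} a_n q^n$ a normalised Katz cusp form of weight~$1$ on $\Gamma_1(N)$
over~$\Fbar_p$ which is a Hecke eigenform with character~$\epsilon$.
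It determines a semisimple representation
$$ \rhobar_g: \GQ \to \GL_2(\Fbar_p) $$
such that every prime $\ell \nmid Np$ is unramified and an arithmetic Frobenius
$\Frob_\ell$ has trace $a_\ell$ and determinant $\epsilon(\ell)$.
When $g$ lifts to an eigenform of weight~$1$ and level~$N$ in characteristic~$0$, the
theorem of Deligne and Serre~\cite{DS} shows that $p$ is unramified as well.
Such a lift need not exist, as Mestre discovered (\cite{Edi}, Appendix~A).
The conclusion holds regardless: this is due to Gross~\cite{Gro} and
Coleman and Voloch~\cite{CV}, and in a remaining case with $p=2$ to Wiese~\cite{Wie}.

This article is about the finer statement in which $\Fbar_p$ is replaced by a Hecke
algebra. Write $\TT_1$ for the $\FF_p$-algebra generated by all the operators $T_n$,
$n \ge 1$, on the Katz cusp forms of weight~$1$ on $\Gamma_1(N)$ over~$\Fbar_p$.
Write $\fm$ for the kernel of $\TT_1 \to \Fbar_p$, $T_n \mapsto a_n$, and
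$\TT_{1,\fm}$ for the corresponding local factor.

\begin{thm}[Wiese, Calegari--Geraghty, Calegari--Specter]\label{thm:main}
If $\rhobar_g$ is irreducible, then there exists a representation
$$ \rho_\fm: \GQ \to \GL_2(\TT_{1,\fm}) $$
such that, for every prime $\ell \nmid N$, the prime $\ell=p$ included, $\rho_\fm$ is
unramified at~$\ell$ and $\rho_\fm(\Frob_\ell)$ has characteristic polynomial
$X^2 - T_\ell X + \diam{\ell}$.
\end{thm}

This is Theorem~1.2 of~\cite{Wie}, except that the case of an unramified $\rhobar_g$
with scalar $\rhobar_g(\Frob_p)$ is excluded there. That restriction was lifted for
odd~$p$ in \cite{CG}, Theorem~3.11, and for all~$p$ in \cite{CS}, Theorem~1.1.
Our contribution is a simpler proof, which makes no distinction of cases.

Both \cite{Wie} and~\cite{CS} use as an input that $T_p$ lies in the algebra generated
by the other Hecke operators. For us this is a consequence.

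\begin{cor}\label{cor:main}
If $\rhobar_g$ is irreducible, then $T_p = T_\ell$ in $\TT_{1,\fm}$ for infinitely
many primes~$\ell$.
\end{cor}

\begin{proof}
The image of $\rho_\fm$ is finite, so Chebotarev's theorem provides infinitely
many~$\ell$ such that $\rho_\fm(\Frob_\ell)$ is conjugate to $\rho_\fm(\Frob_p)$.
\end{proof}

Here is the idea. In weight~$p$ and characteristic~$0$ one has an ordinary Galois
representation~$\rho$ whose matrix entries are Hecke operators away from~$p$.
Let $\sigma$ and $\tau$ be {\em two} Frobenius elements in a decomposition group
at~$p$. Ordinarity gives
$$ \big(\rho(\sigma)^* - u\big)\big(\rho(\tau) - u\big) = 0, $$
where $*$ denotes the adjugate and $u$ is congruent modulo~$p$ to the $p$-th Hecke
operator~$U$ of weight~$p$. We apply this to~$f^p$, for $f$ of weight~$1$
over~$\FF_p$. The coefficients of~$q$ in $f^p$, $Uf^p$ and $U^2f^p$ are $0$, $a_1(f)$
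and $a_1(T_pf)$, and what is left of the identity is
$$ \rho_\fm(\sigma)^* + \rho_\fm(\tau) = T_p. $$
Varying~$\tau$ shows that inertia acts trivially, and $\sigma=\tau$ gives the trace.
Sections \ref{sec:mf} and~\ref{sec:galois} set up the objects involved,
Section~\ref{sec:proof} carries out this computation, and Section~\ref{sec:example}
contains an example.

The earlier proofs rest on Wiese's method of `doubling', as do the versions for Hilbert
modular forms in \cite{DW}, \cite{DDW} and~\cite{KLS}. In~\cite{Wie} doubling is
combined with multiplicity one on modular Jacobians, and in~\cite{CG} with the structure
of local deformation rings. The simplest earlier proof we know, and the one closest to
ours, is that of Calegari and Specter~\cite{CS}, reworked in~\cite{DDW}. It also covers
reducible $\rhobar_g$ and coefficients modulo powers of~$p$, which we do not consider.
Specialised to Theorem~\ref{thm:main}, and stripped of pseudo-representations and their
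deformation rings, it still goes through the following steps. Two copies of the weight
one space are mapped into higher weight. This map is shown to be injective by means of
Katz's theorem on the operator~$\Theta$ (\cite{Kat}). A freeness statement for the Hecke
algebra with~$U$ over the one without~$U$ is deduced. From it one obtains
unramifiedness, and the Frobenius polynomial is identified by a second relation.
In the proof below, the three coefficients above take the place of all these steps.
Neither the doubling map, nor the operator~$\Theta$, nor any freeness statement for
Hecke algebras occurs.

Several ingredients are taken from these works. The passage to weight~$p$ and the
observation that one lands in the ordinary part go back to \cite{Gro}, Section~4, and
are central in~\cite{Wie}. The vanishing of the first of our three coefficients is the
trivial inclusion in Lemma~2.3~(a) of~\cite{Wie}. Adjoining the unit root~$u$ in level
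prime to~$p$ is done in~\cite{DW}. Expressing ordinarity by the vanishing of a product
of two matrices is the idea of \cite{WWE} and \cite{CS}, Section~2.2; our identity is a
variant of the one in~\cite{CS}, with two Frobenius elements in place of one Frobenius
and one inertia element. What we add is the remark that a single coefficient of this
variant contains the theorem. Beyond the basic theory of Katz forms, the only results
we quote are Theorems \ref{thm:ordinary} and~\ref{thm:carayol}, both of which are also
used in~\cite{CS}.

\section{Modular forms and Hecke algebras of weights one and $p$}\label{sec:mf}

In this section we raise forms of weight~$1$ to the $p$-th power and single out the
part of the weight~$p$ Hecke algebra which acts on the result.

\begin{notat}\label{notat:mf}
\begin{itemize}
\item $S_k(A)$ is the module of Katz cusp forms of weight~$k$ on $\Gamma_1(N)$ over a
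$\ZZ[1/N]$-algebra~$A$, where level structures are embeddings of~$\mu_N$.
\item $a_n(f)$ is the $n$-th coefficient of the $q$-expansion of~$f$ at~$\infty$.
We put $a_n(f)=0$ when $n$ is not an integer.
\item The $p$-th Hecke operator is called $T_p$ in weight~$1$ and $U$ in weight~$p$.
The level is always~$N$, also in characteristic~$0$.
\end{itemize}
\end{notat}

\subsection*{Katz modular forms}

The existence of~$g$ forces $N \ge 12$. Indeed, the expansion of~$g$ at any cusp is a
power series in $q^{1/N}$ without constant term. For $N<12$ the quotient
$g^{12}/\Delta$ would therefore be a non-zero regular function on the proper connected
curve $X_1(N)_{\Fbar_p}$ which vanishes at the cusps.

In particular $N \ge 5$, and we have the following standard facts (see \cite{DI},
Sections 12.3 and~12.4, and, for $T_p$ in weight~$1$, Section~4 of \cite{Gro}
or of~\cite{Edi}). A form is determined by its $q$-expansion. There are Hecke
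equivariant identifications
$$ S_1(\Fbar_p) = \Fbar_p \otimes_{\FF_p} S_1(\FF_p)
\quad\textnormal{and}\quad S_p(\FF_p) = S_p(\ZZ_p)/pS_p(\ZZ_p). $$
After a choice of isomorphism $\CC \cong \Qbar_p$, the module $S_p(\ZZ_p)$ is a
$\ZZ_p$-structure on the space of holomorphic cusp forms of weight~$p$.
The Hecke and diamond operators commute with each other and satisfy
$a_1(T_nf)=a_n(f)$. In weight~$k$, the $\ell$-th Hecke operator for any prime
$\ell \nmid N$, possibly equal to~$p$, is given by
\begin{equation}\label{eq:hecke}
a_n(T_\ell f) = a_{n\ell}(f) + \ell^{k-1} a_{n/\ell}(\diam{\ell} f).
\end{equation}
The diamond operators belong to~$\TT_1$, since $\diam{\ell} = T_\ell^2 - T_{\ell^2}$
in weight~$1$.

Put $M := S_1(\FF_p)_\fm$. This is a non-zero direct summand of $S_1(\FF_p)$ on which
$\TT_{1,\fm}$ acts faithfully.

\begin{lem}\label{lem:pairing}
If $t \in \TT_{1,\fm}$ satisfies $a_1(tf)=0$ for all $f \in M$, then $t=0$.
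\end{lem}

\begin{proof}
We have $a_n(tf) = a_1(tT_nf) = 0$ for all $n \ge 1$ and all $f \in M$.
\end{proof}

\subsection*{Raising to the $p$-th power}

Consider the injective $\FF_p$-linear map
$$ F: S_1(\FF_p) \to S_p(\FF_p), \quad f \mapsto f^p = \sum_{n \ge 1} a_n(f) q^{np}. $$
It commutes with the diamond operators, as these respect products of forms.
It commutes with $T_\ell$ for primes $\ell \nmid Np$ by Equation~\eqref{eq:hecke},
because $\ell^{p-1}=1$ in~$\FF_p$.

\begin{lem}\label{lem:frob}
Let $f \in S_1(\FF_p)$.
\begin{enumerate}[(a)]
\item\label{lem:frob:a}
$a_1(Ff)=0$, \ $a_1(UFf)=a_1(f)$ \ and \ $a_1(U^2Ff)=a_1(T_pf)$.
\item\label{lem:frob:b}
$F\diam{p}f = U(FT_pf - UFf)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $h \in S_p(\FF_p)$, Equation~\eqref{eq:hecke} reads $a_n(Uh)=a_{np}(h)$.
Hence the $n$-th coefficients of $Ff$, $UFf$ and $U^2Ff$ are $a_{n/p}(f)$, $a_n(f)$
and $a_{np}(f)$. The case $n=1$ is~(\ref{lem:frob:a}). The $n$-th coefficient of the
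right hand side of~(\ref{lem:frob:b}) is $a_n(T_pf)-a_{np}(f)$, and this equals
$a_{n/p}(\diam{p}f)$ by Equation~\eqref{eq:hecke} in weight~$1$.
\end{proof}

\subsection*{The Hecke algebra of weight $p$}

Let $H' \subseteq \End_{\ZZ_p}(S_p(\ZZ_p))$ be the $\ZZ_p$-algebra generated by the
diamond operators and the $T_\ell$ for primes $\ell \nmid Np$, and let $H := H'[U]$.
The $H$-submodule of $S_p(\FF_p)$ generated by $F(M)$ is
$$ W := \sum_{i \ge 0} U^i F(M). $$
Being finite over~$\ZZ_p$, the ring $H$ is the product of its localisations $H_\fn$
at maximal ideals. Let $\Rt$ be the product of those $H_\fn$ for which
$W_\fn \neq 0$, so that $W$ is an $\Rt$-module. Let $R \subseteq \Rt$ be the image
of~$H'$.

\begin{lem}\label{lem:algebra}
\begin{enumerate}[(a)]
\item\label{lem:algebra:a}
There is a ring homomorphism $\pi: R \to \TT_{1,\fm}$ with $T_\ell \mapsto T_\ell$ and
$\diam{a} \mapsto \diam{a}$ such that $tFf = F\pi(t)f$ for all $t \in R$ and $f \in M$.
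\item\label{lem:algebra:b}
$R$ is local, with maximal ideal $\fm' := \pi^{-1}(\fm\TT_{1,\fm})$.
\item\label{lem:algebra:c}
$U$ is a unit of~$\Rt$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{lem:algebra:a}) The map $F$ is injective and commutes with the generators
of~$R$. So $R$ preserves $F(M)$, and we take for $\pi(t)$ the endomorphism $F^{-1}tF$
of~$M$.

(\ref{lem:algebra:b}) The ideal $\fm'$ is maximal because $\TT_1/\fm$ is a finite
field. Some power of~$\fm'$ kills $F(M)$, hence~$W$. Thus every maximal ideal of~$\Rt$
contains~$\fm'$. As $\Rt$ is finite over~$R$, every maximal ideal of~$R$ lies under
one of~$\Rt$, and so equals~$\fm'$.

(\ref{lem:algebra:c}) Since $\diam{p}M=M$ and $T_pM \subseteq M$,
Lemma~\ref{lem:frob}~(\ref{lem:frob:b}) gives $F(M) \subseteq UW$, whence $W=UW$.
By Nakayama's lemma, $U$ lies in no maximal ideal~$\fn$ with $W_\fn \neq 0$.
\end{proof}

\section{The Galois representation of weight $p$}\label{sec:galois}

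In this section we work in characteristic~$0$. We recall the construction of the Galois
representation over~$R$ and write its ordinarity as a quadratic relation.

\begin{notat}\label{notat:galois}
\begin{itemize}
\item $D_p \subset \GQ$ is a fixed decomposition group at~$p$, with inertia
group~$I_p$, and $\Phi \subset D_p$ is the coset of~$I_p$ consisting of all
arithmetic Frobenius elements.
\item $\cO$ is the ring of integers of a sufficiently large finite extension
of~$\QQ_p$ inside~$\Qbar_p$. All representations are continuous.
\item Scalars are identified with scalar matrices. The adjugate of
$Y = \mat{a}{b}{c}{d}$ is $Y^* := \tr(Y) - Y = \mat{d}{-b}{-c}{a}$.
Its formation commutes with conjugation and with ring homomorphisms.
\end{itemize}
\end{notat}

\subsection*{Two classical results}

For the first statement of the next theorem we refer to~\cite{Del}, and for the second
to \cite{Wil}, Theorem~2.

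\begin{thm}[Shimura, Deligne, Wiles]\label{thm:ordinary}
Let $h$ be a newform of weight $k \ge 2$, level dividing~$N$ and character~$\chi$, with
coefficients viewed in~$\Qbar_p$. There is a representation
$\rho_h: \GQ \to \GL_2(\cO)$, unramified outside~$Np$, such that $\rho_h(\Frob_\ell)$
has characteristic polynomial $X^2 - a_\ell(h)X + \ell^{k-1}\chi(\ell)$ for all primes
$\ell \nmid Np$.

If $a_p(h)$ is a unit, then $\rho_h|_{D_p} \otimes \Qbar_p$ has a one-dimensional
unramified quotient, on which the elements of~$\Phi$ act by the unit root of
$X^2 - a_p(h)X + p^{k-1}\chi(p)$.
\end{thm}

The following is a special case of \cite{Car}, Th\'eor\`eme~2.

\begin{thm}[Carayol]\label{thm:carayol}
Let $A$ be a local $\ZZ_p$-subalgebra of~$\cO^r$. Let
$\rho=(\rho_1,\dots,\rho_r): \GQ \to \GL_2(\cO^r)$ be a representation with traces
in~$A$ such that all $\rho_i$ are residually absolutely irreducible. Then a conjugate
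of~$\rho$ under $\GL_2(\cO^r)$ takes its values in $\GL_2(A)$.
\end{thm}

\subsection*{The quadratic relation}

\begin{prop}\label{prop:relation}
Assume that $\rhobar_g$ is irreducible. There are a representation
$\rho: \GQ \to \GL_2(R)$ and an element $u \in U + p\Rt$ with the following properties.
\begin{enumerate}[(a)]
\item\label{prop:relation:a}
Every prime $\ell \nmid Np$ is unramified in~$\rho$, and $\rho(\Frob_\ell)$ has
characteristic polynomial $X^2 - T_\ell X + \ell^{p-1}\diam{\ell}$.
\item\label{prop:relation:b}
$\big(\rho(\sigma)^* - u\big)\big(\rho(\tau) - u\big) = 0$ in $\Mat_2(\Rt)$ for all
$\sigma,\tau \in \Phi$.
\end{enumerate}
\end{prop}

\begin{proof}
The ring $\Rt$ acts faithfully on a direct summand of $S_p(\ZZ_p)$. It is generated by
diamond operators and Hecke operators prime to the level~$N$, and these are
simultaneously diagonalisable over~$\Qbar_p$. The systems of eigenvalues thus give an
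embedding $(\theta_1,\dots,\theta_r): \Rt \hookrightarrow \cO^r$, where each $\theta_i$
belongs to a newform~$h_i$ of weight~$p$ and level dividing~$N$. Put
$\rho_i := \rho_{h_i}$.

(\ref{prop:relation:a}) The trace of $(\rho_1,\dots,\rho_r)$ at $\Frob_\ell$ is
$T_\ell \in R$ for $\ell \nmid Np$. As $R$ is closed in~$\cO^r$, Chebotarev's theorem
shows that all traces lie in~$R$. By Lemma~\ref{lem:algebra}~(\ref{lem:algebra:b}), the
homomorphisms $R \to \Fbar_p$ defined by~$\theta_i$ and by~$g$ both factor through the
finite field $R/\fm'$, so they differ by an automorphism of~$\Fbar_p$. By Chebotarev and
Brauer--Nesbitt, this automorphism carries $\rhobar_g$ to the semisimplified reduction
of~$\rho_i$. Hence $\rho_i$ is residually absolutely irreducible, and we let $\rho$ be
the conjugate of $(\rho_1,\dots,\rho_r)$ provided by Theorem~\ref{thm:carayol}.

(\ref{prop:relation:b}) The polynomial $P(X) = X^2 - UX + p^{p-1}\diam{p}$ satisfies
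$P(U) \in p\Rt$, and $P'(U)=U$ is a unit by
Lemma~\ref{lem:algebra}~(\ref{lem:algebra:c}). By Hensel's lemma, $P$ has a root
$u \in U + p\Rt$. Then $a_p(h_i)=\theta_i(U)$ is a unit and $\alpha := \theta_i(u)$ is
the unit root occurring in Theorem~\ref{thm:ordinary}. It suffices to check the relation
after applying each~$\theta_i$, and we may do so in any basis of~$\Qbar_p^2$. In a
suitable one, both $\rho_i(\sigma)$ and $\rho_i(\tau)$ have the shape
$\mat{\bullet}{\bullet}{0}{\alpha}$, and so
\[
\big(\rho_i(\sigma)^* - \alpha\big)\big(\rho_i(\tau) - \alpha\big)
= \begin{pmatrix} 0 & \bullet \\ 0 & \bullet \end{pmatrix}
  \begin{pmatrix} \bullet & \bullet \\ 0 & 0 \end{pmatrix} = 0. \qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We now let the relation of Proposition~\ref{prop:relation} act on $p$-th powers.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
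Define $\rho_\fm := \pi \circ \rho$. At the primes $\ell \nmid Np$ it has the required
properties by Proposition~\ref{prop:relation}~(\ref{prop:relation:a}), since
$\ell^{p-1}=1$ in~$\FF_p$.

Let $\sigma,\tau \in \Phi$. The matrices $(b_{ij}) := \rho(\sigma)^* + \rho(\tau)$ and
$(c_{ij}) := \rho(\sigma)^*\rho(\tau)$ have entries in~$R$, and
Proposition~\ref{prop:relation}~(\ref{prop:relation:b}) says that
$$ c_{ij} - u\,b_{ij} + \delta_{ij}u^2 = 0 \quad \textnormal{in } \Rt, $$
with $\delta_{ij}$ the Kronecker symbol. Apply this to $Ff \in W$, where $f \in M$.
As $pW=0$, the element~$u$ acts as~$U$, and
Lemma~\ref{lem:algebra}~(\ref{lem:algebra:a}) yields
$$ F\pi(c_{ij})f - UF\pi(b_{ij})f + \delta_{ij}U^2Ff = 0. $$
By Lemma~\ref{lem:frob}~(\ref{lem:frob:a}), taking the coefficient of~$q$ gives
$$ -a_1\big(\pi(b_{ij})f\big) + \delta_{ij}\,a_1(T_pf) = 0. $$
Since $f \in M$ is arbitrary, Lemma~\ref{lem:pairing} shows that
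$\pi(b_{ij}) = \delta_{ij}T_p$. In other words,
\begin{equation}\label{eq:key}
\rho_\fm(\sigma)^* + \rho_\fm(\tau) = T_p
\quad \textnormal{for all } \sigma,\tau \in \Phi.
\end{equation}
Fixing~$\sigma$, we see that $\rho_\fm$ is constant on the coset~$\Phi$ of~$I_p$.
Hence it is trivial on~$I_p$, that is, unramified at~$p$. For $\sigma=\tau$,
Equation~\eqref{eq:key} becomes $\tr\rho_\fm(\Frob_p) = T_p$.

Finally, $\det\rho_\fm$ agrees with the character
$$ \GQ \to \Gal(\QQ(\mu_N)/\QQ) = (\ZZ/N\ZZ)^\times
\xrightarrow{a \mapsto \diam{a}} \TT_{1,\fm}^\times $$
at $\Frob_\ell$ for all $\ell \nmid Np$, hence everywhere. Therefore
$\det\rho_\fm(\Frob_p) = \diam{p}$.
\end{proof}

\section{An example}\label{sec:example}

We make the objects of the proof explicit for $p=2$ and $N=23$. Let
$g = q+q^2+q^3+q^6+\cdots$ be the reduction of $\eta(z)\eta(23z)$. Then $\rhobar_g$ has
image $\GL_2(\FF_2)$ and cuts out the splitting field of $X^3-X-1$.

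In weight~$2$ the diamond operators have order dividing~$11$. They are trivial
modulo~$\fm'$, hence trivial in~$R$. So only the two-dimensional space
$S_2(\Gamma_0(23))$ contributes, which is spanned by the newforms
$$ q + \omega q^2 - (1+2\omega)q^3 + \cdots, \quad \omega^2+\omega-1=0. $$
Thus $\Rt = \ZZ_2[\omega]$ with $U=\omega$, and its residue field is~$\FF_4$.
The subring $R$ contains $T_3=-1-2\omega$ and has residue field~$\FF_2$, whence
$R=\ZZ_2[2\omega]$. The space $W$ has dimension at most~$2$ and $UFg \notin F(M)$, so
that $M=\FF_2\,g$ and $\TT_{1,\fm}=\FF_2$.

In Section~\ref{sec:proof} we applied to the quadratic relation the map
$$ \Rt \to \FF_2, \quad t = x+y\omega \;\mapsto\; a_1(tg^2) = y \bmod 2
\qquad (x,y \in \ZZ_2). $$
It kills~$R$, sends $U$ to~$1$ and sends $U^2=1-\omega$ to $1=a_2(g)$.
The outcome is that $\Frob_2$ has characteristic polynomial $X^2+X+1$ and hence
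order~$3$, in agreement with the irreducibility of $X^3-X-1$ modulo~$2$.

\end{document}
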